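\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ud}{\overline{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Meyer sets, visible Bragg peaks, and coherent sets]{Meyer sets, visible Bragg peaks, and coherent sets of frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove converses to two basic theorems about Meyer sets. For an ergodic
uniformly discrete point set in $\R^d$, let $m$ be the supremum of the
densities of its intersections with Meyer sets. We show that the Bragg peaks of
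intensity at least $s$ are relatively dense if $s<m^2$ and have density zero
if $s>m^2$. Under finite local complexity, a relatively dense set of peaks
above any one threshold forces the set to be Meyer up to arbitrarily small
density. If the diffraction is also pure point, the set is a cut-and-project
set with a Borel window. We also show that every coherent set of frequencies in
the sense of Kahane is covered by finitely many Meyer sets and a set of Banach
density zero, and that a repetitive Delone set of finite local complexity is
coherent if and only if it is Meyer.
\end{abstract}

\maketitle

\section{Introduction}

A diffraction experiment recognizes a crystal, periodic or not, by bright spots
that spread through reciprocal space without leaving large holes. In Hof's model
\cite{Hof} the material is a uniformly discrete set $\Lambda\subset\R^d$ with
autocorrelation $\gamma$, and the spot at $k$ has intensity
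$I(k)=\hat\gamma(\{k\})$. An instrument of sensitivity $s>0$ sees the set
$$S_s=\{k\in\R^d : I(k)\ge s\}.$$
We call $\Lambda$ {\em visibly diffractive} if $S_s$ is relatively dense for
some $s>0$.

The standard source of such sets is the class of {\em Meyer sets}, the
relatively dense sets $M$ for which $M-M$ is uniformly discrete. Strungaru
\cite{St1,St2} proved that for a Meyer set, $S_s$ is relatively dense for every
$s<I(0)$. It is natural to ask whether diffraction forces the Meyer property.
Lagarias \cite[Problem 4.10]{Lag00} asked this for repetitive sets of finite
local complexity (FLC) with pure point diffraction. Kellendonk and Sadun
\cite{KS} answered in the negative, using an example from \cite{FS}. They also
proved that a repetitive FLC Delone set has $d$ independent topological
eigenvalues exactly when it is topologically conjugate to a Meyer set, and that
conjugacy can destroy the Meyer property. This leaves open the question that
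motivates their paper: what does a relatively dense set of visible peaks say
about the geometry of $\Lambda$ itself?

The answers we know of concern special situations. Lee and Solomyak \cite{LeeS}
obtain the Meyer property for substitution Delone sets. Lev and Olevskii
\cite{LO1,LO2} obtain periodic structure when the entire spectrum is uniformly
discrete. Lenz and Strungaru \cite{LenzS} show that if $s$ is close enough to
$I(0)$ and $S_s$ is relatively dense, then $S_s$ is a Meyer set. This is a
conclusion about reciprocal space.

Our first theorem answers the question at every threshold, and needs neither FLC
nor repetitivity. As is usual, we work with an ergodic translation invariant
probability measure $\mu$ on a space of uniformly discrete sets, for instance on
the hull of a Delone set. Almost all $\Lambda$ then have the same density $D$ and
the same diffraction, and $I(0)=D^2$. Write $\ud$ for upper density, and call a
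set {\em negligible} if its upper Banach density is zero. The {\em Meyer density}
of $\Lambda$ is
$$m(\Lambda)=\sup\{\ud(\Lambda\cap M) : M \mbox{ is a Meyer set}\}.$$

\begin{thm}\label{main}
The Meyer density $m(\Lambda)$ is $\mu$-almost surely equal to a constant $m$.
The set $S_s$ is relatively dense if $0<s<m^2$, and it is negligible if $s>m^2$.
\end{thm}

In particular, $\mu$ is visibly diffractive if and only if almost every $\Lambda$
has a part of positive density that lies in a Meyer set, and the Meyer density
can be read off from the diffraction image. In general $m$ can lie strictly
between $0$ and $D$. With finite local complexity it cannot.

\begin{thm}\label{main-flc}
Let $\mu$ be an ergodic measure on the hull of an FLC Delone set. The following
are equivalent.
\begin{enumerate}
\item For some $s>0$ the set $S_s$ is not negligible.
\item For every $0<s<I(0)$ the set $S_s$ is relatively dense.
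\item For almost every $\Lambda$ and every $\epsilon>0$ there is a Meyer set $M$
with $\ud(\Lambda\setminus M)<\epsilon$.
\end{enumerate}
\end{thm}

So the implication that Lagarias asked about does hold if the peaks are required
to be visible and a set of small density may be discarded. Pure point diffraction
is not needed for this. When it is present we get a complete description.

\begin{thm}\label{main-cp}
An ergodic measure on the hull of an FLC Delone set is both pure point
diffractive and visibly diffractive if and only if it is the law of a uniformly
placed cut-and-project set with a Borel window.
\end{thm}

The window need not be relatively compact; the definition is in
Section~\ref{sec-meyer}. The reconstructions of a cut-and-project scheme in
\cite{BM,BLM} start from a Meyer-type hypothesis on differences. Here both
hypotheses are on the diffraction.

Meyer sets are older than quasicrystals, and one of their first uses was in a
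problem of Kahane \cite{Kahane}. A set $\Lambda\subset\R^d$ is a {\em coherent set
of frequencies}, with constant $C$, if there is a compact $K\subset\R^d$ such that
\begin{equation}\label{eq-coh}
\sup_{t\in\R^d}|f(t)|\le C\sup_{t\in K}|f(t)|
\quad\mbox{for all finite sums } f(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi i\lambda\cdot t}.
\end{equation}
This is the condition under which all mean-periodic functions with spectrum in
$\Lambda$ are almost periodic, and the problem is to describe such sets
arithmetically. Meyer proved that Meyer sets are coherent \cite{Meyer72}; see
\cite{Meyer20} for a recent account. Coherence is a uniform kind of visibility:
by (\ref{eq-coh}), for every finite $A\subset\Lambda$ the sum
$\sum_{\lambda\in A}e^{2\pi i\lambda\cdot t}$ has modulus at least $\#A/C$
somewhere in each translate of $K$. Our methods show that at positive density,
Meyer's construction is the only one. No measure on a hull is involved here, and
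nothing is assumed about $\Lambda$ except (\ref{eq-coh}).

\begin{thm}\label{main-coh}
A coherent set of frequencies with constant $C$ is contained in the union of at
most $C$ Meyer sets and a negligible set. Conversely, any finite union of Meyer
sets can be made coherent by deleting a subset of arbitrarily small upper Banach
density.
\end{thm}

For the sets studied in \cite{KS} this characterizes the Meyer property itself,
and not only up to conjugacy.

\begin{thm}\label{main-rep}
A coherent FLC Delone set is contained in a finite union of Meyer sets. A
repetitive FLC Delone set is coherent if and only if it is a Meyer set.
\end{thm}

Both converses are proved by showing that visible peaks produce many differences
that occur in $\Lambda$ exactly, each with a definite frequency. A compactness
argument then extracts a Meyer set from these differences. In the last section we
show by examples that the qualifications in the theorems are needed, and that
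having $d$ independent topological eigenvalues is neither necessary nor sufficient
for visible diffraction. We do not classify negligible coherent sets, nor pure
point diffractive sets with $m=0$. For the latter there is the general criterion
by almost periodicity of \cite{Gouere,LSS}.

\section{Preliminaries}

We write $e_k(x)=e^{2\pi ik\cdot x}$, and $B_R$ is the open ball of radius $R$
about $0$. A {\em growing sequence} is a sequence of balls $Q_n$, with arbitrary
centers, whose radii tend to infinity. The upper density of $A\subset\R^d$ along
$(Q_n)$ is $\limsup \#(A\cap Q_n)/\vol Q_n$. The upper Banach density $d^*(A)$ is
the supremum over all growing sequences, and $\ud(A)$ is the supremum over those
centered at $0$. Finite unions of negligible sets are negligible, and relatively
dense sets are not negligible. A Delone set $\Lambda$ is FLC if $\Lambda-\Lambda$
is locally finite. It is repetitive if each of its patches has a translate in
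every sufficiently large ball.

Fix $r>0$. Let $\X$ be the compact metrizable space of sets in $\R^d$ whose points
are at least $r$ apart, with the Chabauty--Fell topology. It contains the hull of
each of its elements. Let $\mu$ be an ergodic invariant probability measure on
$\X$ that does not charge the empty set. Put $\X_0=\{\Lambda\in\X: 0\in\Lambda\}$.
For a Borel set $P\subset\X_0$ define
$$\Lambda_P=\{\lambda\in\Lambda:\Lambda-\lambda\in P\},\qquad
\rho(P)=\int\#(\Lambda_P\cap[0,1)^d)\,d\mu(\Lambda).$$
The measure $\rho$ is the Palm measure, and its total mass is $D$. Almost surely
$\Lambda_P$ has density $\rho(P)$, and its autocorrelation along the balls $B_R$ is
$$\gamma_P=\int_P\ \sum_{z\in\Lambda_P}\delta_z\ d\rho(\Lambda);$$
see \cite{BL,Gouere}. Both $\gamma_P$ and $\hat\gamma_P$ are positive, symmetric
and translation bounded. Set
$$I_P(k)=\hat\gamma_P(\{k\}),\qquad \eta_P(z)=\gamma_P(\{z\}).$$
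We drop the subscript when $P=\X_0$. The number $\eta_P(z-z')$ is the expected
cardinality of $(\Lambda_P-z)\cap(\Lambda_P-z')\cap[0,1)^d$. Hence $\eta_P$ is
positive definite on $\R^d$, viewed as a discrete group.

The averages $(\vol B_R)^{-1}\sum_{\lambda\in\Lambda_P\cap B_R}e_{-k}(\lambda)$
converge in $L^2(\mu)$, and the limit has norm $I_P(k)^{1/2}$ \cite{Lenz}.
Therefore
\begin{equation}\label{eq-tri}
I_P^{1/2}\le\rho(P),\qquad I_{P\cup P'}^{1/2}\le I_P^{1/2}+I_{P'}^{1/2}
\quad\mbox{if } P\cap P'=\emptyset .
\end{equation}
For a single set we need only the following form of van der Corput's inequality.

\begin{lem}\label{lem-vdc}
If $\Lambda\in\X$ has autocorrelation $\gamma$, then for every $k$
$$\limsup_{R\to\infty}\frac1{\vol B_R}\Big|\sum_{\lambda\in\Lambda\cap B_R}e_k(\lambda)\Big|\le I(k)^{1/2}.$$
\end{lem}

\begin{proof}
Let $\varphi$ be smooth, even, real and supported in $B_1$, with integral $1$. Put
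$u(x)=\sum_{\lambda\in\Lambda\cap B_R}e_k(\lambda)T^{-d}\varphi((x-\lambda)/T)$.
The sum in the lemma is $\int u$, and $|\int u|^2\le\vol(B_{R+T})\int|u|^2$. As
$R\to\infty$, the ratio $\int|u|^2/\vol B_R$ tends to
$\int|\hat\varphi(T(\xi-k))|^2\,d\hat\gamma(\xi)$. This tends to $I(k)$ as
$T\to\infty$.
\end{proof}

\section{Meyer sets}\label{sec-meyer}

We use the following known facts \cite{Meyer72,Lag96,Lag99,Moody}.
\begin{itemize}
\item[(M1)] If $M$ is a Meyer set and $F$ is finite and nonempty, then $M+F$ and
$M-M$ are Meyer sets. So is every relatively dense subset of $M$.
\item[(M2)] A Meyer set $M$ generates a finitely generated group. If
$\Gamma\subset\R^d$ is any finitely generated group containing $M$, then there are
$p\ge0$ and a homomorphism $l\mapsto l^*$ from $\Gamma$ to $\R^p$ such that
$\LL=\{(l,l^*):l\in\Gamma\}$ is a lattice in $\R^d\times\R^p$ and $M^*$ is bounded.
\item[(M3)] Meyer sets are coherent.
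\end{itemize}
Statement (M2) is the almost linearity of the address map \cite{Lag99}. In its
setting we write
$$N_T=\{l\in\Gamma:|l^*|\le T\}.$$
For large $T$ this is a Meyer set containing $M$.

Two Meyer sets are {\em commensurate} if each is covered by finitely many
translates of the other. We refer to the equivalence classes simply as
{\em classes}. If $M'\subset M$ are Meyer sets, then
$M\subset M'+((M-M)\cap B_R)$ for some $R$, so they are commensurate. It follows
that $M$, $M+F$, $M-M$ and the $N_T$ with $T$ large all lie in one class, and that
each class is closed under finite unions.

\begin{lem}\label{lem-comm}
If $A$ is uniformly discrete and not negligible, then $A-A$ is relatively dense.
Consequently, incommensurate Meyer sets have negligible intersection.
\end{lem}

\begin{proof}
Let the points of $A$ be at least $r$ apart. If the sets $t_i+A+B_{r/2}$,
$1\le i\le n$, are pairwise disjoint, then $n\,d^*(A)\vol B_{r/2}\le1$. Take such a
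family with $n$ maximal. Every $t\in\R^d$ is then within $r$ of some $t_i+A-A$,
which proves the first claim. If $A=M\cap M'$ is not negligible, then $A-A$ is a
Meyer subset of both $M-M$ and $M'-M'$, so $M$ and $M'$ are commensurate.
\end{proof}

The next lemma is a version, for sets of positive Banach density, of a theorem of
Lagarias \cite{Lag96}. Compare \cite{LO1} and \cite{Kon}, where additive
combinatorics is applied to relatively dense sets. We write $jE$ for a $j$-fold
sumset. We use the Pl\"unnecke--Ruzsa inequality \cite[Ch.~6]{TV}: if $E$ is a
finite subset of an abelian group and $\#(E-E)\le\kappa\,\#E$, then
$\#(iE-jE)\le\kappa^{i+j}\#E$.

\begin{lem}\label{lem-PR}
Suppose that $A$ is not negligible and that the number of points of $A-A$ in a unit
ball is bounded. Then $A-A$ is a Meyer set.
\end{lem}

\begin{proof}
The points of $A$ are at least some $r>0$ apart, so $A-A$ is relatively dense. It
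remains to see that $0$ is isolated in $4A-4A$. Choose a growing sequence
$Q_n=x_n+B_{R_n}$ and $\delta>0$ such that $A_n=A\cap Q_n$ has at least
$\delta R_n^d$ points. Let $Y$ be a finite subset of $(4A-4A)\cap B_{r/2}$. Choose a
finite $A_0\subset A$ with $Y\subset4A_0-4A_0$, and put $E=A_0\cup A_n$.

For large $n$, the set $E-E$ lies in $A-A$ and in the union of the three balls of
radius $2R_n$ centered at $0$ and $\pm x_n$. So $\#(E-E)\le\kappa\,\#E$, with
$\kappa$ independent of $Y$. The sets $y+A_n$, $y\in Y$, are disjoint subsets of
$5E-4E$. Thus $\#Y\cdot\#A_n\le\kappa^9\#E$, and letting $n\to\infty$ gives
$\#Y\le\kappa^9$.
\end{proof}

We shall also need almost periodic functions that live near a Meyer set. In the
setting of (M2), let $\varphi$ on $\R^d$ and $g$ on $\R^p$ be smooth, even and
compactly supported. For $t\in\R^d$ and $T>0$, Poisson summation gives
\begin{equation}\label{eq-poisson}
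\Phi(x):=\sum_{l\in\Gamma}\varphi(T(x-l))\,e_t(x-l)\,g(l^*)=\sum_{(k,k')\in\LL^0}c_{k,k'}\,e_k(x),
\end{equation}
where $\LL^0$ is the dual lattice and
$$c_{k,k'}=\frac{\hat\varphi((k-t)/T)\,\hat g(k')}{T^d\operatorname{covol}\LL}.$$
The series converges absolutely. For fixed $T$, the sum of the $|c_{k,k'}|$ with
$|k-t|>L$ tends to $0$ as $L\to\infty$, uniformly in $t$.

Finally we define the sets in Theorem~\ref{main-cp}. Let $H$ be a second countable
locally compact abelian group. Let $\LL'\subset\R^d\times H$ be a lattice that
projects injectively to $\R^d$ and densely to $H$, and let $W\subset H$ be Borel.
A point $(x,y)$ of the compact group $(\R^d\times H)/\LL'$ determines the set
$$\Lambda(x,y)=\{x+l : (l,l^\star)\in\LL',\ y+l^\star\in W\}.$$
When $(x,y)$ is distributed according to Haar measure, we call $\Lambda(x,y)$ a
{\em uniformly placed cut-and-project set} with window $W$. If $W$ is relatively
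compact, then $\Lambda(x,y)$ is contained in a Meyer set \cite{Moody}.

\section{Positive definite functions and frequent differences}

The following proposition is the source of Meyer sets in both converse theorems.
It plays the role of the Balog--Szemer\'edi--Gowers theorem \cite[Ch.~2]{TV}, but
it produces one infinite set instead of a different finite set at each scale. The
proof rests on the almost periodicity of a convolution, in the spirit of \cite{CS}.

\begin{prop}\label{prop-key}
Let $\eta:\R^d\to[0,\infty)$ be positive definite on the discrete group $\R^d$, and
suppose that
\begin{equation}\label{eq-loc}
\sup_{x\in\R^d}\ \sum_{z\in x+B_1}\eta(z)<\infty .
\end{equation}
Let $\epsilon>0$, and let $Z\subset\{\eta\ge\epsilon\}$ have positive upper density
along a growing sequence $(Q_n)$. Then there is a Meyer set $M$ such that $Z\cap M$
has positive upper density along $(Q_n)$.
\end{prop}

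\begin{proof}
Normalize so that $\eta(0)=1$. There are unit vectors $v_z$, $z\in Z\cup\{0\}$, in a
separable real Hilbert space with $\langle v_z,v_{z'}\rangle=\eta(z-z')$. Put
$Z_n=Z\cap Q_n$. After passing to a subsequence we have $\#Z_n\ge\delta\vol Q_n$ for
some $\delta>0$, and the weak limits
$$w=\lim_n\frac1{\#Z_n}\sum_{b\in Z_n}v_b,\qquad
V=\lim_n\frac1{\#Z_n}\sum_{b\in Z_n}\langle\,\cdot\,,v_b\rangle v_b$$
exist. The operator $V$ is positive and has trace at most $1$, so $V^{1/2}$ is
compact.

We have $1\ge\|w\|\ge\langle w,v_0\rangle\ge\epsilon$, and the average of
$\langle w,v_a\rangle$ over $a\in Z_n$ tends to $\|w\|^2$. Put $c=\epsilon^2/2$. It
follows that
$$Z'=\{a\in Z:\langle w,v_a\rangle\ge c\}$$
has positive upper density along $(Q_n)$. By Cauchy--Schwarz,
$\|V^{1/2}v_a\|\ge\langle w,v_a\rangle\ge c$ for $a\in Z'$. By compactness we can
split $Z'$ into finitely many parts, on each of which the vectors $V^{1/2}v_a$ are
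within $c$ of one another. One part $A$ has positive upper density along $(Q_n)$.
For $a,a'\in A$,
\begin{equation}\label{eq-common}
\lim_n\frac1{\#Z_n}\sum_{b\in Z_n}\eta(b-a)\eta(b-a')
=\langle V^{1/2}v_a,V^{1/2}v_{a'}\rangle\ge\frac{c^2}2 .
\end{equation}

Let $z_i=a_i-a_i'$, $1\le i\le N$, be distinct points of $A-A$ in a unit ball. Let
$Q_n'$ be the ball concentric with $Q_n$ and of twice the radius. For large $n$ it
contains every $Z_n-a_i$. Summing (\ref{eq-common}) over $i$ and substituting
$y=b-a_i$, we get
$$\frac{Nc^2}2\le\limsup_n\frac1{\#Z_n}\sum_{y\in Q_n'}\eta(y)\sum_{i=1}^N\eta(y+z_i).$$
By (\ref{eq-loc}), the right side is bounded independently of $N$ and of the unit
ball. So $A-A$ is a Meyer set by Lemma~\ref{lem-PR}. Take $M=a+A-A$ for any
$a\in A$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{main-flc} and \ref{main-cp}}

Let $\cc$ be a class of Meyer sets. Say that a Borel set $P\subset\X_0$ is of
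{\em type} $\cc$ if for almost every $\Lambda$ the set $\Lambda_P$ is contained in a
member of $\cc$, which may depend on $\Lambda$. Theorem~\ref{main} will follow from
three statements, in which $P$ and $P'$ are Borel subsets of $\X_0$.
\begin{enumerate}
\item If $\Lambda\in\X$ has autocorrelation $\gamma$ and $m(\Lambda)>\sigma>0$, then
$S_{\sigma^2}$ is relatively dense.
\item If $\{I_P\ge\epsilon\}\cap\{I_{P'}\ge\epsilon\}$ is not negligible for some
$\epsilon>0$, then $\{\eta_P\ge\epsilon'\}\cap\{\eta_{P'}\ge\epsilon'\}$ has positive
upper density $\ud$ for some $\epsilon'>0$.
\item If the conclusion of (2) holds, then there are a class $\cc$ and a set of type
$\cc$ that meets both $P$ and $P'$ in positive $\rho$-measure.
\end{enumerate}
Throughout, $\varphi$ is a smooth even function supported in $B_1$, with
$\varphi\ge0$, $\hat\varphi\ge0$ and $\varphi(0)=1$. In particular $\varphi\le1$ and
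$\hat\varphi(0)>0$.

\begin{proof}[Proof of Statement 1]
Choose a Meyer set $M$ and $R_n\to\infty$ such that
$\#(\Lambda\cap M\cap B_{R_n})/\vol B_{R_n}\to\delta>\sigma$. Apply (M2) to $M$ and
fix $\epsilon>0$. Let $g$ on $\R^p$ be smooth, even and compactly supported, with
$g\ge0$, $\hat g\ge0$ and $g(0)=1$. By dilating $g$ we can arrange that
$g\ge1-\epsilon$ on $M^*$. The measures
$$\tau_n=\frac1{\vol B_{R_n}}\sum_{\lambda\in\Lambda\cap B_{R_n}}\ \sum_{l\in\Gamma}g(l^*)\,\delta_{\lambda-l}$$
are uniformly bounded on compact sets, so we may assume that they converge vaguely
to a measure $\tau$. Then $\tau(\{0\})\ge(1-\epsilon)\delta$. Fix $T$ so large that
$\tau(B_{1/T}\setminus\{0\})<\epsilon$, and that $0$ is the only $l\in\Gamma\cap B_{1/T}$ with
$g(l^*)\ne0$.

For any $t\in\R^d$, consider the function $\Phi$ of (\ref{eq-poisson}). Its
coefficients are nonnegative, and their sum is $\Phi(0)=1$. Choose $L$, independent
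of $t$, so that those with $|k-t|>L$ have sum less than $\epsilon$. We have
$$\lim_n\frac1{\vol B_{R_n}}\sum_{\lambda\in\Lambda\cap B_{R_n}}\Phi(\lambda)
=\int\varphi(Tu)e_t(u)\,d\tau(u).$$
The right side has modulus at least $(1-\epsilon)\delta-\epsilon$. By
Lemma~\ref{lem-vdc} and (\ref{eq-tri}), the left side has modulus at most
$$\sum c_{k,k'}I(k)^{1/2}\le\sup_{|k-t|\le L}I(k)^{1/2}+\epsilon D.$$
If $\epsilon$ is small enough, then every $t$ is within $L$ of a point $k$ with
$I(k)>\sigma^2$.
\end{proof}

For $\Lambda\subset M$, Statement 1 is Strungaru's theorem. The next argument is a
form of Wiener's lemma.

\begin{proof}[Proof of Statement 2]
For $R>0$ let $\beta$ be the finite measure $R^{-d}\varphi(\cdot/R)\,\gamma_{P'}$.
Its Fourier transform is the function $\hat\varphi(R\,\cdot)*\hat\gamma_{P'}$, which
is at least $\hat\varphi(0)I_{P'}$ at every point. For $t\in\R^d$ and $T>0$, apply
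Parseval's formula to $\gamma_P$ and the test function
$(\varphi(T\,\cdot)e_t)*\beta$. This gives
\begin{align*}
\frac{\hat\varphi(0)}{T^d}\sum_k\hat\varphi\Big(\frac{k-t}T\Big)I_P(k)I_{P'}(k)
&\le\frac1{T^d}\int\hat\varphi\Big(\frac{k-t}T\Big)\hat\beta(k)\,d\hat\gamma_P(k)\\
&\le\iint\varphi(T(z-z'))\,d\beta(z')\,d\gamma_P(z).
\end{align*}
By hypothesis there are $T_n\to\infty$ and $t_n$ for which the left side stays above
some $c>0$. This $c$ does not depend on $R$. As $T\to\infty$, the right side tends
to $\sum_z\beta(\{z\})\gamma_P(\{z\})$ by dominated convergence. Hence
$$\sum_{z\in B_R}\eta_P(z)\eta_{P'}(z)\ge cR^d\quad\mbox{for all } R.$$
The terms with $\min(\eta_P,\eta_{P'})<\epsilon'$ contribute at most
$\epsilon'(\gamma_P+\gamma_{P'})(B_R)$. For small $\epsilon'$ and all $R\ge1$ this is
less than $cR^d/2$. Each of the other terms is at most $D^2$, and the statement
follows.
\end{proof}

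\begin{proof}[Proof of Statement 3]
Put $Z=\{\eta_P\ge\epsilon'\}\cap\{\eta_{P'}\ge\epsilon'\}$. By
Proposition~\ref{prop-key}, applied to $\eta_P$, there are a Meyer set $M$, a number
$c>0$ and radii $R_n\to\infty$ with $\#(Z\cap M\cap B_{R_n})\ge c\vol B_{R_n}$. The
functions
$$G_n(\Lambda)=\frac{\#(\Lambda\cap M\cap B_{R_n})}{\vol B_{R_n}}$$
on $\X_0$ are uniformly bounded, and
$$\int_PG_n\,d\rho\ge\frac1{\vol B_{R_n}}\sum_{z\in M\cap B_{R_n}}\eta_P(z)\ge c\epsilon'.$$
The same holds for $P'$. By weak compactness and Mazur's lemma, there are convex
combinations $\tilde G_n$ of the $G_j$ with $j\ge n$ that converge $\rho$-almost
everywhere. The limit has positive integral over $P$ and over $P'$. So for small
$\delta>0$ the set
$$P''=\{\Lambda\in\X_0:\lim_n\tilde G_n(\Lambda)\mbox{ exists and is at least }\delta\}$$
meets both $P$ and $P'$ in positive measure.

Write $\tilde G_n(\Lambda)=\sum_{x\in\Lambda\cap M}u_n(x)$, where $u_n$ is a convex
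combination of the functions $1_{B_{R_j}}/\vol B_{R_j}$ with $j\ge n$. Let
$\Lambda\in\X$ have density $D$. Then $\sum_{x\in\Lambda}u_n(x)\to D$, and
$\sum_{x\in\Lambda}|u_n(x-\lambda)-u_n(x)|\to0$ for every $\lambda$. Hence
$$\lim_n\sum_{x\in\Lambda\cap(\lambda+M)}u_n(x)\ge\delta\quad\mbox{for all }\lambda\in\Lambda_{P''}.$$
It follows that if $F\subset\Lambda_{P''}$ and the sets $\lambda+M$, $\lambda\in F$,
are pairwise disjoint, then $\#F\le D/\delta$. For a maximal such $F$ we have
$\Lambda_{P''}\subset F+M-M$. So $P''$ is of type $\cc$, where $\cc$ is the class
of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Finite unions of sets of type $\cc$ are of type $\cc$. So there is a countable
increasing union $P_\cc$ of such sets that contains every set of type $\cc$, up to a
$\rho$-null set. By Lemma~\ref{lem-comm}, $\rho(P_\cc\cap P_{\cc'})=0$ for
$\cc\ne\cc'$. Thus at most countably many $P_\cc$ have positive measure. Call them
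$P_1,P_2,\dots$, make them disjoint by removing null sets, and let $P_0$ be the rest
of $\X_0$. Define
\begin{equation}\label{eq-m}
m=\max_{i\ge1}\rho(P_i),
\end{equation}
with $m=0$ if the list is empty. By the definition of type, $m(\Lambda)\ge m$ almost
surely.

By Statements 2 and 3, the set $\{I_{P_i}\ge\epsilon\}\cap\{I_{P_j}\ge\epsilon\}$ is
negligible for every $\epsilon>0$ if $i\ne j$, and also if $i=j=0$. Given
$\delta>0$, choose $n$ with $\sum_{i>n}\rho(P_i)<\delta$. For all $k$ outside a
negligible set, at most one of the numbers $I_{P_i}(k)^{1/2}$, $0\le i\le n$, exceeds
$\delta/(n+1)$, and it is not the one with $i=0$. For these $k$, (\ref{eq-tri}) gives
$$I(k)^{1/2}\le m+2\delta .$$
So $S_s$ is negligible for every $s>m^2$. Statement 1 now shows that
$m(\Lambda)\le m$ almost surely, and that $S_s$ is relatively dense for $0<s<m^2$.
\end{proof}

The proof also decomposes $\Lambda$. It splits equivariantly into at most countably
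many mutually incommensurate parts $\Lambda_{P_i}$, each of them contained in a Meyer
set up to small density, and a remainder $\Lambda_{P_0}$ whose visible peaks are
negligible.

\begin{proof}[Proof of Theorem \ref{main-flc}]
Condition (3) gives $m=D$, and hence (2). Clearly (2) implies (1). Assume (1). Then
$m>0$, so by (\ref{eq-m}) there is a set $P$ of some type $\cc$ with $\rho(P)>0$. Put
$$P^R=\{\Lambda\in\X_0:\Lambda_P\cap B_R\ne\emptyset\}.$$
Then $\Lambda_{P^R}\subset\Lambda_P+((\Lambda-\Lambda)\cap B_R)$, and the last set is
finite by FLC. So $P^R$ is of type $\cc$. Since $\Lambda_P\neq\emptyset$ almost surely,
$\rho(P^R)\to D$ as $R\to\infty$. This proves (3), with all the Meyer sets taken from
the single class $\cc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cp}]
We use the equivalence of pure point diffraction and pure point dynamical spectrum
\cite{BL,Gouere}. Suppose that $\mu$ is the law of a uniformly placed cut-and-project
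set. It is a factor of a rotation, so it has pure point spectrum. The window has
positive Haar measure because $D>0$. A compact subset of the window with positive
measure selects a part of $\Lambda$ that has positive density and lies in a Meyer
set. So $m>0$.

Conversely, suppose that $\mu$ is pure point diffractive and $m>0$. Let $\cc$ and $P$
be as in the previous proof. By FLC, all difference sets $\Lambda-\Lambda$ in the hull
lie in one finitely generated group $\Gamma$. For a typical $\Lambda$, the set
$M=\Lambda_P-\Lambda_P\subset\Gamma$ belongs to $\cc$. Fix one such $M$ and apply (M2).
The map $l\mapsto l^*$ is bounded on $\Gamma\cap M'$ for every $M'\in\cc$. Hence there
is an invariant Borel set $\Omega$ of full measure, consisting of sets of density $D$,
such that
$$\lim_{T\to\infty}\ud(\{\lambda\in\Lambda:|\lambda^*|>T\})=0
\quad\mbox{for all }\Lambda\in\Omega\cap\X_0 .$$
So the coordinatewise median $c(\Lambda)\in\R^p$, defined by
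$$c_j(\Lambda)=\inf\{u\in\R:\ud(\{\lambda\in\Lambda:\lambda_j^*\le u\})\ge D/2\},$$
is finite. It is Borel, and $c(\Lambda-\lambda)=c(\Lambda)-\lambda^*$ for
$\lambda\in\Lambda$.

By the Halmos--von Neumann theorem and \cite{Mackey}, we can shrink $\Omega$ so that
there are a compact metrizable abelian group $\TM$, a continuous homomorphism
$\iota:\R^d\to\TM$ and an injective Borel map $\pi:\Omega\to\TM$ with
$\pi(\Lambda-t)=\pi(\Lambda)+\iota(t)$. Put
$$H_0=\R^p\times\TM,\qquad l^\star=(l^*,\iota(l)),\qquad h(\Lambda)=(-c(\Lambda),\pi(\Lambda)).$$
Then $\LL'=\{(l,l^\star):l\in\Gamma\}$ is a lattice in $\R^d\times H_0$. The map $h$ is
injective on $\Omega\cap\X_0$, so its image $W$ is Borel. For
$\Lambda\in\Omega\cap\X_0$ and $l\in\Gamma$ we claim that
$$l\in\Lambda\iff h(\Lambda)+l^\star\in W .$$
If $l\in\Lambda$, then $h(\Lambda)+l^\star=h(\Lambda-l)$. If
$h(\Lambda)+l^\star=h(\Lambda')$, then $\pi(\Lambda-l)=\pi(\Lambda')$, so
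$\Lambda-l=\Lambda'$ contains $0$. This proves the claim.

For $\Lambda\in\Omega$ and $x\in\Lambda$, the point $q(\Lambda)=(x,h(\Lambda-x))$ of
$(\R^d\times H_0)/\LL'$ does not depend on $x$. By the claim, $\Lambda$ is the
cut-and-project set with window $W$ determined by $q(\Lambda)$. Since
$q(\Lambda+t)=q(\Lambda)+(t,0)$, the image of $\mu$ under $q$ is Haar measure on a coset
of the closure of $\R^d$. That closure is $(\R^d\times H)/\LL'$, where $H$ is the closure
of $\Gamma^\star$. Translate $h$ and $W$ by a constant so that the coset is this
subgroup, and replace $W$ by $W\cap H$.
\end{proof}

\section{Proof of Theorems \ref{main-coh} and \ref{main-rep}}

\subsection{Samples}
Let $\Lambda$ satisfy (\ref{eq-coh}). Applying (\ref{eq-coh}) to
$e_\lambda-e_{\lambda'}$ shows that $\Lambda$ is uniformly discrete. Let $\BB$ be the
compact group of all characters of $\R^d$, continuous or not, with Haar probability
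measure $d\chi$. Averaging over $\BB$ detects exact additive relations. A similar
device is used in work on the Beurling--Helson theorem \cite{Leb}.

For a finitely supported measure $\nu$ we write, in this section,
$\hat\nu(\chi)=\sum_x\nu(x)\chi(x)$. The continuous characters are dense in $\BB$. So
if $\nu$ is carried by $\Lambda$, then
$|\hat\nu(\chi)|\le C\sup_{\xi\in K}|\hat\nu(e_\xi)|$ for all $\chi\in\BB$. By the
Hahn--Banach and Riesz theorems, for each $\chi$ there is a complex measure
$\beta_\chi$ on $K$ with
\begin{equation}\label{eq-beta}
\|\beta_\chi\|\le C,\qquad
\chi(\lambda)=\int_Ke_\xi(\lambda)\,d\beta_\chi(\xi)\quad\mbox{for all }\lambda\in\Lambda .
\end{equation}

A {\em sample} is a sequence of sets $A_n\subset\Lambda$, each contained in a ball of
radius $R_n\to\infty$, such that $\#A_n\ge\delta R_n^d$ for some $\delta>0$. Every subset
of $\Lambda$ that is not negligible contains a sample. Let $\nu_n$ be the uniform
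probability measure on $A_n$, and put
$$\eta_n(z)=\frac{\#(A_n\cap(A_n+z))}{\#A_n}.$$
The sample is {\em convergent} if $a(\chi)=\lim_n\hat\nu_n(\chi)$ exists for every
$\chi\in\BB$. We call $a$ its {\em limit}.

\begin{lem}\label{lem-sample}
Every sample has a convergent subsequence. If $a$ is the limit of a convergent sample
and $\chi,\psi\in\BB$, then $a(\psi e_\xi)=0$ for all but countably many $\xi\in K$, and
\begin{equation}\label{eq-repr}
a(\chi\psi)=\sum_{\xi\in K}\beta_\chi(\{\xi\})\,a(\psi e_\xi).
\end{equation}
\end{lem}

\begin{proof}
Put $K'=K+B_1$. Since $\Lambda$ is uniformly discrete, Bessel's inequality for separated
frequencies gives a constant $C'$ with
$$\int_{K'}|\hat\nu_n(\psi e_\xi)|^2\,d\xi\le\frac{C'}{\#A_n}\le\frac{C'}{\delta R_n^d}.$$
The function $\xi\mapsto|\hat\nu_n(\psi e_\xi)|$ is $2\pi R_n$-Lipschitz. If it is at
least $\epsilon$ at a point, then it is at least $\epsilon/2$ on the ball of radius
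$\epsilon/(4\pi R_n)$ about that point. For finitely many fixed points of $K$ and large
$n$, these balls are disjoint and lie in $K'$. So there is a number $N(\epsilon)$ with
the following property: if $|\hat\nu_n(\psi e_\xi)|\ge\epsilon$ holds simultaneously at
$N$ given points $\xi\in K$ for infinitely many $n$, then $N\le N(\epsilon)$.

Take $\psi=1$ and fix $\epsilon$. As long as there is a new point $\xi\in K$ with
$\limsup|\hat\nu_n(e_\xi)|>\epsilon$, pass to a subsequence along which
$\hat\nu_n(e_\xi)$ has a limit of modulus greater than $\epsilon$. This stops after at
most $N(\epsilon)$ steps. Do this for $\epsilon=1/2,1/3,\dots$ and take a diagonal
subsequence. Along it $\hat\nu_n(e_\xi)$ converges for every $\xi\in K$.

By (\ref{eq-beta}), $\hat\nu_n(\chi\psi)=\int\hat\nu_n(\psi e_\xi)\,d\beta_\chi(\xi)$.
With $\psi=1$, dominated convergence shows that the subsequence is convergent. For any
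convergent sample, the bound $N(\epsilon)$ gives the countability claim, and dominated
convergence then gives (\ref{eq-repr}).
\end{proof}

Taking $\chi=\bar\psi$ in (\ref{eq-repr}), and using $a(1)=1$ and $|a|\le1$, we obtain
\begin{equation}\label{eq-mass}
|\beta_{\bar\psi}|\big(\{\xi\in K:a(\psi e_\xi)\ne0\}\big)\ge1\quad\mbox{for every }\psi\in\BB .
\end{equation}

\begin{lem}\label{lem-fatou}
Let $(A_n)$ and $(A'_n)$ be convergent samples with limits $a$ and $a'$. Suppose that the
set of $\psi\in\BB$ for which $a(\psi e_\xi)a'(\psi e_\xi)\ne0$ at some $\xi\in K$ is not
contained in a Haar null set. Then
$$\liminf_{n\to\infty}\ \liminf_{j\to\infty}\ \sum_{x,y}\nu_n(x)\nu_n(y)\,\eta'_j(x-y)>0 .$$
\end{lem}

\begin{proof}
By orthogonality of characters the sum equals
$\#A_j'\int|\hat\nu_n|^2|\hat\nu'_j|^2\,d\psi$. By invariance of Haar measure this is
$(\vol K')^{-1}\int J_{n,j}(\psi)\,d\psi$, where
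$$J_{n,j}(\psi)=\#A_j'\int_{K'}|\hat\nu_n(\psi e_\xi)|^2\,|\hat\nu_j'(\psi e_\xi)|^2\,d\xi .$$
The Lipschitz bound in the last proof shows that for every $\xi\in K$,
$$\liminf_jJ_{n,j}(\psi)\ge c\,|a'(\psi e_\xi)|^{d+2}\,|\hat\nu_n(\psi e_\xi)|^2,$$
where $c>0$ depends only on the second sample. So the Borel function
$\liminf_n\liminf_jJ_{n,j}$ is positive on a set of positive measure. Now apply Fatou's
lemma twice.
\end{proof}

\subsection{The structure of coherent sets}
Say that a class is {\em present} in $\Lambda$ if one of its members meets $\Lambda$ in a
set that is not negligible. We prove three statements.
\begin{enumerate}
\item[(4)] If $\Lambda'\subset\Lambda$ is not negligible, then there is a Meyer set $M$ for
which $\Lambda'\cap M$ is not negligible.
\item[(5)] At most $C$ classes are present in $\Lambda$.
\item[(6)] Each class $\cc$ has a member $M_\cc$ such that
$(\Lambda\cap M)\setminus M_\cc$ is negligible for all $M\in\cc$.
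\end{enumerate}
These give the first half of Theorem~\ref{main-coh}. Indeed, let $\Lambda'$ be what remains
of $\Lambda$ after removing the sets $M_\cc$ of the classes that are present. By (6), every
Meyer set meets $\Lambda'$ in a negligible set. By (4), $\Lambda'$ is negligible.

\begin{proof}[Proof of Statement 4]
Take a convergent sample in $\Lambda'$, with limit $a$. Since $\Lambda-\Lambda$ is
countable, we may assume that $\eta_n$ converges pointwise to a function $\eta$. This
function is nonnegative and positive definite, and $\eta(0)=1$. It satisfies
(\ref{eq-loc}) because $\Lambda$ is uniformly discrete. By Bochner's theorem
$\eta(z)=\int\chi(z)\,d\sigma(\chi)$ for a probability measure $\sigma$ on $\BB$.

By (\ref{eq-mass}), Lemma~\ref{lem-fatou} applies to the sample paired with itself. Thus
$$b:=\int|a|^2\,d\sigma=\lim_n\int|\hat\nu_n|^2\,d\sigma=\lim_n\sum_{x,y}\nu_n(x)\nu_n(y)\eta(x-y)>0 .$$
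For each $x\in\R^d$ put
$$h(x)=\lim_n\sum_y\nu_n(y)\eta(y-x)=\int\overline{\chi(x)}\,a(\chi)\,d\sigma(\chi).$$
Then $\sum_x\nu_n(x)h(x)=\int\overline{\hat\nu_n}\,a\,d\sigma\to b$, so $h(x)>b/2$ for some
$x$. Since $\eta\le1$, the set $Z=\{z\in\Lambda'-x:\eta(z)\ge b/4\}$ is not negligible. Apply
Proposition~\ref{prop-key} to $Z$, and translate the resulting Meyer set by $x$.
\end{proof}

\begin{proof}[Proof of Statement 5]
Let $M_1,\dots,M_N$ be pairwise incommensurate Meyer sets, none of which meets $\Lambda$ in
a negligible set. Choose a convergent sample in each $\Lambda\cap M_i$, with limit $a_i$.
Consider two of these samples, $(A_n)$ in $M_i$ and $(A_n')$ in $M_{i'}$ with $i\ne i'$. The
set $\Delta=(M_i-M_i)\cap(M_{i'}-M_{i'})$ is negligible by Lemma~\ref{lem-comm}. For all $j$,
$$\sum_{x,y}\nu_n(x)\nu_n(y)\,\eta'_j(x-y)\le\frac{\#(\Delta\cap B_{2R_n})}{\#A_n},$$
and the right side tends to $0$ as $n\to\infty$. By Lemma~\ref{lem-fatou}, for almost every
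$\psi$ the $N$ sets $\{\xi\in K:a_i(\psi e_\xi)\ne0\}$ are pairwise disjoint. For such a
$\psi$, (\ref{eq-mass}) gives $N\le\|\beta_{\bar\psi}\|\le C$.
\end{proof}

\begin{proof}[Proof of Statement 6]
Apply (M2) to a member of $\cc$, and fix $T_0$ with $N_{T_0}\in\cc$. Call $x\in\R^d$
{\em heavy} if $\Lambda\cap(x+N_{T_0})$ is not negligible. Every $M\in\cc$ is covered by
finitely many translates of $N_{T_0}$. So if all heavy points lie in $F+N_T$ for some $T$ and
some finite nonempty $F$, we can take $M_\cc=F+N_{T+T_0}$.

Suppose that this fails. Then there are heavy points $x_1,x_2,\dots$ with
$x_j-x_i\notin N_j$ whenever $i<j$. Choose a convergent sample in each
$\Lambda\cap(x_j+N_{T_0})$, with measures $\nu^j_n$ and limit $a_j$. The functions
$\xi\mapsto a_j(e_\xi)$ on $K$ all vanish outside one countable set. After passing to a
subsequence, they converge pointwise on $K$. By (\ref{eq-repr}) with $\psi=1$, the sequence
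$a_j(\chi)$ then converges for every $\chi\in\BB$.

Define $g(z)=\exp(-|z^*|^2)$ for $z\in\Gamma$, and $g(z)=0$ for $z\notin\Gamma$. This function
is positive definite, so $g(z)=\int\chi(z)\,d\tau(\chi)$ for a probability measure $\tau$ on
$\BB$. By dominated convergence, $(a_j)$ converges in $L^2(\tau)$, and
$$\langle a_i,a_j\rangle_{L^2(\tau)}=\lim_n\sum_{x,y}\nu^i_n(x)\nu^j_n(y)\,g(x-y).$$
The differences $x-y$ in this sum lie in $x_i-x_j+N_{2T_0}$. Therefore
$\|a_j\|^2\ge\exp(-4T_0^2)$ for all $j$, while $\langle a_{j-1},a_j\rangle\to0$. This is
impossible for a sequence that converges in norm.
\end{proof}

\subsection{The converse}
Let $M_1,\dots,M_N$ be Meyer sets. By merging those that lie in the same class, we may assume
that they are pairwise incommensurate. For each $i$ form the function $\Phi_i$ of
(\ref{eq-poisson}), with $t=0$, with $\varphi$ supported in $B_1$ and $\varphi(0)=1$, and with
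$g=1$ on $M_i^*$. Let $M_i'$ be a Meyer set in the class of $M_i$ that contains every $l$ with
$g(l^*)\ne0$. For large $T$ the function $\Phi_i$ equals $1$ on $M_i$ and vanishes outside
$M_i'+B_{1/T}$. Put
$$E_{ij}=M_j\cap(M_i'+B_{1/T}),\qquad\Lambda_j=M_j\setminus\bigcup_{i\ne j}E_{ij}.$$

We check that $d^*(E_{ij})\to0$ as $T\to\infty$, for $i\neq j$. The set
$\Delta=(M_j-M_j)\cap(M_i'-M_i')$ is negligible. Fix $R$. Both difference sets are locally
finite, so for large $T$ any two points of $E_{ij}$ at distance less than $2R$ differ by an
element of $\Delta$. Hence $d^*(E_{ij})\le\#(\Delta\cap B_{2R})/\vol B_R$ for large $T$, and
this bound tends to $0$ as $R\to\infty$.

It remains to see that $\bigcup_j\Lambda_j$ is coherent. Let $f=\sum_jf_j$, where $f_j$ is a
finite sum with frequencies in $\Lambda_j$. Write $\Phi_j=\sum_kc^j_ke_k$. Since $\Phi_j$ is
$1$ on $\Lambda_j$ and $0$ on the other $\Lambda_i$, we have $f_j(t)=\sum_kc^j_kf(t+k)$. By
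(M3) there is one pair $C,K$ for which all the $M_j$ satisfy (\ref{eq-coh}). So for every $L$,
$$\sup|f|\le C\sum_j\sup_K|f_j|
\le C\sum_{j,k}|c^j_k|\sup_{K+B_L}|f|+C\sum_j\sum_{|k|\ge L}|c_k^j|\,\sup|f| .$$
For large $L$ the last term is at most $\frac12\sup|f|$. This completes the proof of
Theorem~\ref{main-coh}. \qed

\begin{proof}[Proof of Theorem \ref{main-rep}]
Let $\Lambda$ be a coherent FLC Delone set. We have found pairwise incommensurate Meyer sets
$M_1,\dots,M_N$ that cover all but a negligible part of $\Lambda$. Since $\Lambda$ is
relatively dense, so is $\Lambda'=\Lambda\cap\bigcup M_i$. By FLC, $\Lambda\subset\Lambda'+F$
for a finite set $F$. Replacing each $M_i$ by $M_i+F$, we get $\Lambda\subset\bigcup M_i$.

Now suppose that $\Lambda$ is also repetitive, and put $F_R=(\Lambda-\Lambda)\cap B_R$. If
$\lambda\in\Lambda$ and the patch $\Lambda\cap(\lambda+B_R)$ lies in no single $M_i$, then
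$\lambda\in M_i\cap(M_j-F_R)$ for some $i\ne j$. By Lemma~\ref{lem-comm} these $\lambda$ form a
negligible set. So one of the $M_i$ contains patches of $\Lambda$ of arbitrarily large radius.
By repetitivity $\Lambda-\Lambda\subset M_i-M_i$, and $\Lambda$ is a Meyer set. The other
implication is (M3).
\end{proof}

\section{Counterexamples}

\subsection{An intermediate threshold}
Consider $\Z^2\cup((\Z+\frac12)\times\sqrt2\,\Z)$, a union of the kind used in \cite{Fav}. Its
hull is a torus with a unique invariant measure. The two lattices involved are incommensurate,
so by Lemma~\ref{lem-comm} we have $m=1$, while $D=1+1/\sqrt2$. Thus Theorem~\ref{main-flc}
fails without FLC. The peaks at $(2n,0)$, $n\in\Z$, have intensity $D^2>m^2$. So the negligible
sets in Theorem~\ref{main} can be infinite.

\subsection{Atypical elements of the hull}
Let $\Lambda$ consist of the points $n+\sqrt2\,\operatorname{sgn}(n)\lfloor\sqrt{|n|}\rfloor$,
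$n\in\Z$. This FLC Delone set is made of longer and longer blocks that lie in different cosets
of $\Z$. The only invariant probability measure on its hull is carried by the translates of
$\Z$, so $m=1$. Suppose that $\ud(\Lambda\cap M)>0$ for a Meyer set $M$. Then $M$ contains a
fixed proportion of infinitely many blocks, so $(M-M)\cap\Z$ is not negligible. Hence
$M\subset\Z+F$ with $F$ finite, and $M$ meets only finitely many blocks, a contradiction. So
$m(\Lambda)=0$, and Theorems~\ref{main} and \ref{main-flc} cannot hold for every element of
the hull.

\subsection{Visible peaks without topological eigenvalues}
Take the scrambled Fibonacci tiling of \cite{FS} with tile lengths $(1+\sqrt5)/2$ and $1$,
under the growth conditions of \cite[Section 8]{KS}. It is shown there that this tiling is
repetitive, uniquely ergodic and pure point diffractive, that it has no nonzero topological
eigenvalue, and that it is not Meyer.

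Its supertiles differ from Fibonacci supertiles only inside certain exceptional supertiles,
each of which replaces a Fibonacci supertile of the same length. The fractions of the line
covered by the exceptional supertiles of the various orders are summable. For almost every
tiling, undoing all the replacements gives a Fibonacci tiling. Its vertices form a Meyer set,
and they include the endpoints of all supertiles of order $n$ that lie in no exceptional
supertile of higher order. For large $n$ these endpoints have positive density, so $m>0$.

This tiling is therefore visibly diffractive, and Theorems~\ref{main-flc} and \ref{main-cp}
apply to it. No element of its hull is a Meyer set, so the discarded set in
Theorem~\ref{main-flc} is needed even under repetitivity.

\subsection{Topological eigenvalues without visible peaks}
Kellendonk and Sadun also consider the substitution $\zeta:a\mapsto abca$, $b\mapsto abb$,
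$c\mapsto ac$. Its matrix $U$ has the irreducible characteristic polynomial $x^3-5x^2+6x-1$,
with two roots greater than $1$ and one in $(0,1)$. They take the tile lengths to be $(1,1,1)$
plus a small multiple of the contracting eigenvector, and show that the tiling is topologically
conjugate to a Meyer set. Choose the multiple so that the three lengths are rationally
independent, and let $\Lambda$ be the set of vertices. We show that $m=0$.

Let $z_n$ be the length of $\zeta^n(abc)$. Each supertile $\zeta^{n+1}(a)$ contains two copies
of $\zeta^n(a)$ that are $z_n$ apart, so $\eta(z_n)\ge c>0$ for all $n$. Suppose that $m>0$.
For a typical $\Lambda$, Theorem~\ref{main-flc} gives a Meyer set $M$ with
$\ud(\Lambda\setminus M)<c/2$. Then every $z_n$ lies in the Meyer set
$(\Lambda\cap M)-(\Lambda\cap M)$. Apply (M2) to this set, with the group $\Gamma\cong\Z^3$
generated by the tile lengths. We get a linear map $\R^3\to\R^2$ of rank $2$ that is bounded on
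the vectors $U^n(1,1,1)^{\mathsf T}$. By irreducibility, $(1,1,1)^{\mathsf T}$ has a nonzero
component along each eigenvector. So the map vanishes on both expanding eigenvectors, which
contradicts its rank.

Hence $S_s$ is negligible for every $s>0$, and visible diffraction is not preserved by
topological conjugacy.

\subsection{Coherent sets that are not Meyer}
Lacunary sets such as $\{\pi^n:n\ge1\}$ are coherent \cite{Kahane,Meyer72}. This one generates
a group that is not finitely generated, so by (M2) it lies in no finite union of Meyer sets.
The negligible set in Theorem~\ref{main-coh} is therefore needed.

Finally, the second half of Theorem~\ref{main-coh} provides relatively dense sets
$\Lambda_1\subset\Z$ and $\Lambda_2\subset\sqrt2\,\Z$ whose union is coherent. The negative part
of $\Lambda_1$ together with the positive part of $\Lambda_2$ is a coherent FLC Delone set. It is
not Meyer, since by Lemma~\ref{lem-comm} it would then be commensurate with both $\Z$ and
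$\sqrt2\,\Z$. So repetitivity cannot be dropped from Theorem~\ref{main-rep}.

\end{document}
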